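\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SB}{{\mathcal{B}}}
\newcommand{\SC}{{\mathcal{C}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SJ}{{\mathcal{J}}}
\newcommand{\SK}{{\mathcal{K}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SP}{{\mathcal{P}}}
\newcommand{\SpS}{{\mathcal{S}}}
\newcommand{\SX}{{\mathcal{X}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

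\title[Independence of polarization for Lagrangian foliations]{Independence of polarization for Lagrangian foliations via microlocal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostant quantizes a real polarization by the cohomology of its sheaf of flat sections. We ask whether the result is independent of the polarization on a closed symplectic manifold, for regular Lagrangian foliations which need not be fibrations. We prove that this is true to all orders in Planck's constant, and false as an exact statement.

For every complete real polarization, whatever the dynamics of its leaves, the Kostant complex of sections with bounded momentum, taken modulo $O(\hbar^\infty)$, has cohomology only in the middle degree. Each class has a unique representative in the (almost) K\"ahler quantization, and this identification is asymptotically unitary. A version with small momenta holds without completeness.

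On the other hand, the standard symplectic torus of any dimension $2n\geq4$ has complete real polarizations, with dense leaves and arbitrarily close to any linear one, with no non-zero polarized distribution at any level. All their reduced cohomology groups vanish. For the theory without metaplectic correction we give an explicit counterexample on a solvmanifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To attach a space of quantum states to a symplectic manifold, Geometric Quantization needs a prequantum line bundle $L$ and a polarization. The polarization is not part of the classical system, so one expects the space of states not to depend on it. For a K\"ahler polarization of a closed manifold the states of level $k=1/\hbar$ are the holomorphic sections of $L^k$, twisted by half-forms. For large $k$ they are counted by the Riemann-Roch number, which is a symplectic invariant. The question is whether the other polarizations give the same answer.

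A real polarization is a Lagrangian foliation. Holonomy usually prevents smooth sections from being flat along its leaves, and there are two classical remedies. One may allow distributional flat sections or, following Kostant, take all the cohomology groups of the sheaf $\SJ$ of flat sections. For fibrations both lead to the Bohr-Sommerfeld leaves, as in the work of Guillemin and Sternberg \cite{GS}, and the expectation is confirmed.

\begin{theorem}[\'Sniatycki \cite{Sn}]
If the polarization is a fibration of a closed manifold $M^{2n}$ by Lagrangian tori, then $H^j(M,\SJ)=0$ for $j\neq n$, and $\dim H^n(M,\SJ)$ is the number of Bohr-Sommerfeld fibres.
\end{theorem}

\begin{theorem}[Andersen \cite{An}, Fujita-Furuta-Yoshida \cite{FFY}, Hamilton-Karshon-Yoshida \cite{HKY}]
For such a fibration, the number of Bohr-Sommerfeld fibres is the Riemann-Roch number.
\end{theorem}

Still for fibrations, the Bohr-Sommerfeld states have been obtained as limits of (almost) holomorphic ones \cite{BMN,HY,Yo}.

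Miranda and Presas \cite{MP} took up the computation of Kostant's groups for foliations which are not fibrations. They found that a generic foliation of the $2$-torus has infinite dimensional quantization. The leaves of such a foliation are incomplete for their natural affine structure, while completeness is the customary hypothesis on a real polarization. The simplest complete examples are the linear polarizations of the standard torus $\T^{2n}$. For these the Kostant complex is a sum of $k^n$ copies of a complex attached to the Schr\"odinger representation, and its cohomology has the expected dimension $k^n$ for every slope; see Cosentino and Flaminio \cite{CF}.\footnote{This corrects the first assertion of \cite[Theorem 5.1]{MP}.} To our knowledge, neither a comparison theorem nor a counterexample was available for general complete polarizations.

In this article we provide both.

\begin{enumerate}
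\item \emph{Independence of polarization holds to all orders in $1/k$} (Theorem \ref{thm:A}). With the metaplectic correction, the K\"ahler quantization is a subspace of the top degree term of the Kostant complex. For every complete real polarization of a closed manifold, we prove that this inclusion induces an isomorphism in cohomology, provided that one uses cochains of bounded momentum and works modulo $O(k^{-\infty})$. The cohomology has a canonical Hermitian form, for which the isomorphism is asymptotically unitary. No hypothesis is made on the holonomy or on the leaf space. With a restriction on the momenta, the result holds for incomplete polarizations too.

\item \emph{It fails as an exact statement in every dimension $2n\geq 4$} (Theorem \ref{thm:B}). Every linear polarization of $\T^{2n}$ is a $C^\infty$ limit of complete polarizations with dense leaves for which, at every level, there is no non-zero flat distribution and Kostant's group $H^n$ is infinite dimensional. So neither of the two remedies gives the Riemann-Roch number.
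\end{enumerate}

For the first result we regard the Kostant complex as a complex of sheaves on $T^*M$. There the dynamics of the foliation disappears: the complex resolves a sheaf which is constant along the fibres of a vector bundle, and the Thom isomorphism computes its cohomology. What comes out is a sheaf of wave packets of the kind introduced by Karasev and Maslov \cite{KM}. We compare it with holomorphic sections by a local Bargmann transform, in the spirit of \cite{BG}.

For the second result we use the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. Avila, Fayad and Kocsard \cite{AFK} used this method to remove the invariant distributions of diffeomorphisms. The new ingredient is a way of focusing a Bohr-Sommerfeld state by a small Lagrangian perturbation. It needs two degrees of freedom, and says nothing about surfaces. Singular polarizations are not considered in this article.

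\vspace{5mm}
{\bf{Organization of this paper:}}
\vspace{5mm}

In Section 2 we recall the Kostant complex and the K\"ahler quantization. In Section 3 we introduce the semiclassical Kostant complex and compute its cohomology by sheaf theory. Section 4 identifies this cohomology with the K\"ahler quantization. Section 5 constructs the polarizations with no quantum states, and can be read directly after Section 2. The last section shows that dropping the metaplectic correction does not restore exact independence.

\section{The Kostant complex and the K\"ahler quantization}

Let $(M^{2n},\omega)$ be a closed symplectic manifold, and let $L$ be a Hermitian line bundle with a connection of curvature $-i\omega$. A real polarization is a smooth integrable Lagrangian subbundle $\SP\subset TM$. Its leaves carry the flat torsion-free connection of Bott and Weinstein, for which the Hamiltonian vector fields of local first integrals are parallel. We call $\SP$ \emph{complete} if the geodesics of this connection are defined for all times.

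As in \cite{MP}, a metaplectic correction is a square root $\delta$ of $\bigwedge^n\SP\otimes\C$, with the induced flat connection along the leaves. Let $\SJ_k$ be the sheaf of smooth sections of $L^k\otimes\delta$ which are flat along $\SP$. The groups $H^j(M,\SJ_k)$ are computed by the Kostant complex
$$\Omega^j_k=\Gamma\big(M,\textstyle\bigwedge^j\SP^*\otimes L^k\otimes\delta\big),\qquad d_\SP:\Omega^j_k\to\Omega^{j+1}_k,$$
where $d_\SP$ is the covariant exterior derivative along the leaves. Observe that
$$\Omega^n_k=\Gamma(M,L^k\otimes\delta^{-1}).$$
The \emph{reduced} group $\overline H^j(M,\SJ_k)$ is the quotient of the closed forms by the $C^\infty$ closure of the exact ones. If $\SP$ is orientable, the Liouville measure identifies the flat distributional sections of $L^k\otimes\delta$ with the continuous antilinear functionals on $\overline H^n(M,\SJ_k)$.

\subsection{Adapted charts}
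Around any point there are coordinates $(x,y)\in X\times Y$, with $X$ and $Y$ small balls in $\R^n$, and a unitary frame of $L$ such that
$$\omega=\sum dx_j\wedge dy_j,\qquad \SP=\ker dy,\qquad \nabla=d-ik\,x\cdot dy\quad\text{on }L^k.$$
We trivialize $\delta$ by $(\partial_{x_1}\wedge\dots\wedge\partial_{x_n})^{1/2}$ and call this an \emph{adapted chart}. The $x_j$ are affine coordinates on the leaves, $d_\SP$ is the de Rham differential $d_x$, and a flat section is a function $f(y)$. Under a change of adapted chart with $\tilde y=G(y)$ this function transforms as
\begin{equation}\label{eq:change}
f(y)=e^{ik\varphi(y)}\,(\det G'(y))^{1/2}\,\tilde f(G(y)),
\end{equation}
with $\varphi$ real. This transformation preserves the $L^2$ product.

\subsection{The K\"ahler side}
Fix a compatible almost complex structure $J$, with metric $\omega(\cdot,J\cdot)$. Restriction to $\SP$ is an isomorphism
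\begin{equation}\label{eq:restr}
\textstyle\bigwedge^{j,0}T^*M\cong\bigwedge^j\SP^*\otimes\C .
\end{equation}
Hence $\delta^{-1}$ is a square root of the canonical bundle. We give it the norm induced by the metric of $\SP$, and a Hermitian connection.

In an adapted chart $T^{0,1}M$ is spanned by the components of $Q\partial_x+i\partial_y$, where $Q(x,y)$ is a complex symmetric matrix with $\re Q>0$. The Gram matrix of the $\partial_{x_j}$ is $(\re Q)^{-1}$. So for $s\in\Omega^n_k$ supported in the chart, the $L^2$ norm is
\begin{equation}\label{eq:norm}
\|s\|^2=\int|s|^2\,(\det\re Q)^{1/2}\,dx\,dy .
\end{equation}

\begin{theorem}[Guillemin-Uribe \cite{GU}, Ma-Marinescu {\cite[Corollary 1.2]{MM}}]\label{thm:gap}
There is $C_0>0$ such that the spectrum of $\nabla^*\nabla-nk$ on $\Gamma(L^k\otimes\delta^{-1})$ is contained in $(-C_0,C_0)\cup(2k-C_0,\infty)$. For large $k$, the sum $\SH_k$ of the eigenspaces with eigenvalue in $(-C_0,C_0)$ has dimension $\int_M\operatorname{ch}(L^k\otimes\delta^{-1})\operatorname{Td}(M)$.
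\end{theorem}

Since $c_1(\delta)$ is torsion, this dimension is the Riemann-Roch number $\int_Me^{k\omega/2\pi}\operatorname{Td}(M)$. We call $\SH_k$ the K\"ahler quantization, and write $\Pi_k$ for the orthogonal projection onto it. Put $\|s\|_m=\sum_{l\leq m}k^{-l/2}\|\nabla^ls\|$. We only use the following estimates, valid for large $k$:
\begin{gather}
\|\sigma\|_m\leq C_m\|\sigma\|,\qquad\|\nabla^{0,1}\sigma\|\leq C\|\sigma\|\qquad(\sigma\in\SH_k),\label{eq:H1}\\
\|u-\Pi_ku\|\leq Ck^{-1/2}\big(\|\nabla^{0,1}u\|+\|u\|\big)\qquad(u\in\Omega^n_k).\label{eq:H2}
\end{gather}
The first one is elliptic regularity on balls of radius $k^{-1/2}$. The other two follow from Theorem \ref{thm:gap} and the identity $\|\nabla u\|^2-nk\|u\|^2=2\|\nabla^{0,1}u\|^2+O(\|u\|^2)$, which is obtained by integration by parts.

If $J$ is integrable, the space of holomorphic sections of $L^k\otimes\delta^{-1}$ satisfies the same estimates \cite[Theorem 1.1]{MM}. It may then be taken as $\SH_k$ in all that follows.

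\section{A microlocal computation kit}

We use the standard semiclassical pseudodifferential calculus with $\hbar=1/k$, for which we refer to \cite{Zw}.

\subsection{Cochains of bounded momentum}
A sequence $s=(s_k)$, with $s_k\in\Omega^j_k$, is \emph{negligible} if it is $O(k^{-\infty})$ together with all its derivatives. It has \emph{bounded momentum} if, for each cut-off function $\chi$ in an adapted chart, there are $N$ and $B$ such that $\|\chi s_k\|=O(k^N)$ and the Fourier transform of $\chi s_k$ is $O((k+|\zeta|)^{-\infty})$ on $\{|\zeta|\geq Bk\}$. Let $\SC^j$ be the space of sequences of bounded momentum modulo the negligible ones.

An element $s\in\SC^j$ has a compact wave front set $\WF(s)\subset T^*M$, which is empty only for $s=0$. We normalize it so that the symbol of $(ik)^{-1}\nabla_v$ is evaluation on $v$. In an adapted chart we write $\zeta=k(\xi,\eta)$ for the Fourier variable. Then $(x,y;\xi,\eta)$ is the covector
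\begin{equation}\label{eq:covector}
\xi\cdot dx+(\eta-x)\cdot dy .
\end{equation}

Let $\SA^j$ be the sheaf on $T^*M$ associated to the presheaf
$$U\longmapsto\SC^j/\{s:\WF(s)\cap U=\emptyset\}.$$
Suppose that a section over a compact set $K$ is represented by $s_i$ on the members $U_i$ of a finite open cover of $K$. It is then represented by $\sum A_is_i$, where $(A_i)$ is a pseudodifferential partition of unity near $K$ subordinate to the cover. It follows that $\SA^j$ is c-soft, and that for every open set $U$,
\begin{equation}\label{eq:sections}
\Gamma_c(U,\SA^j)=\{s\in\SC^j:\WF(s)\subset U\}.
\end{equation}
The operator $d_\SP$ makes $\SA^\bullet$ a complex of sheaves. The same construction, applied to functions on the ball $Y$, gives a c-soft sheaf $\SB$ on $T^*Y$.

\subsection{A microlocal Poincar\'e lemma}
Let $\Sigma\subset T^*M$ be the conormal bundle of the foliation and $Z\subset\Sigma$ the zero section. In an adapted chart $\Sigma=\{\xi=0\}$ and $Z=\{\xi=0,\ \eta=x\}$.

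\begin{lemma}\label{lem:poincare}
The complex $\SA^\bullet$ is a resolution of a sheaf $\SK$ supported on $\Sigma$. Over an adapted chart, $\SK|_\Sigma$ is the pull-back of $\SB$ by the map $(x,y;0,\eta)\mapsto(y,\eta)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be compactly supported in the chart and represent a closed germ at $(x_0,y_0;\xi_0,\eta_0)$. Then $\WF(d_x\alpha)$ avoids a set $X'\times V$, where $X'$ is a ball around $x_0$ and $V$ is a neighbourhood of $(y_0,\xi_0,\eta_0)$. Let $A$ be the multiplication by a cut-off function of $y$, followed by a Fourier multiplier with compact support in $(\xi,\eta)$. We choose their product supported in $V$ and equal to $1$ near $(y_0,\xi_0,\eta_0)$. The form $\beta=A\alpha$ has the same germ as $\alpha$. As $A$ commutes with $d_x$, the form $d_x\beta$ is locally negligible on $X'\times Y$.

If $\xi_0\neq0$, we take $V$ disjoint from $\{\xi=0\}$. The Fourier multiplier $(ik)^{-1}|\xi|^{-2}\sum_j\xi_j\iota_{\partial_{x_j}}$ is a contracting homotopy for $d_x$ on $V$. So the complex of stalks is exact in all degrees.

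If $\xi_0=0$, let $K$ be the radial homotopy operator of the usual Poincar\'e lemma in the variable $x$, centred at $x_0$. It is an average of pull-backs by contractions, multiplied by the components of $x-x_0$. Hence $K\beta$ is polynomially bounded and its Fourier transform is supported in a ball of radius $O(k)$. After a cut-off it has bounded momentum. In positive degree, $\beta-d_xK\beta=Kd_x\beta$ is negligible near $(x_0,y_0)$. In degree zero, $\beta(x,y)-\beta(x_0,y)$ is negligible near $(x_0,y_0)$, so the germ comes from a sequence $f(y)$. Finally, the wave front set of $f$ as a function of $(x,y)$ is $\{\xi=0,\ (y,\eta)\in\WF(f)\}$. So the germ vanishes if and only if the germ of $f$ at $(y_0,\eta_0)$ does.
\end{proof}

\subsection{A Thom isomorphism}
Identify $\SP$ with $\Sigma$ by $v\mapsto\iota_v\omega$. By \eqref{eq:covector}, the point $(x,y;0,\eta)$ is the vector $\eta-x$ based at $(x,y)$.

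Let $\gamma_v$ be the leafwise geodesic with initial velocity $v$. We call $R\in(0,\infty]$ \emph{admissible} if $\gamma_v$ is defined on $[0,1]$ whenever $|v|<R$. Small numbers are always admissible, and $R=\infty$ is admissible exactly when $\SP$ is complete. The map $v\mapsto-\dot\gamma_v(1)$ is a smooth involution of the open subset of $\Sigma$ where it is defined. Let $\Sigma_R$ be the image of $\{|v|<R\}$ under it. This is an open neighbourhood of $Z$ in $\Sigma$.

\begin{definition}
For admissible $R$, the semiclassical Kostant complex is
$$\SC^\bullet_R=\{s\in\SC^\bullet:\WF(s)\cap\Sigma\subset\Sigma_R\}.$$
For a complete polarization, $\SC^\bullet_\infty$ is the whole complex $\SC^\bullet$.
\end{definition}

The involution turns the map
$$\rho:\Sigma_R\to M,\qquad\rho(v)=\gamma_v(1),$$
into the projection of $\{|v|<R\}\subset\SP$. Thus $\rho$ is a bundle of open $n$-balls, and $Z$ is a section of it. In affine coordinates continued along $\gamma_v$, the point $\rho(v)$ is $x+v=\eta$. Therefore the fibres of $\rho$ are locally the sets on which $y$ and $\eta$ are constant.

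Let $\SM$ be the sheaf $\SK|_Z$ on $M$, twisted by the orientations of $\SP$. We embed each adapted chart $X\times Y$ in $T^*Y$ by $\eta=x$. By Lemma \ref{lem:poincare}, $\SM$ coincides with $\SB$ on the chart, and the transition maps are given by \eqref{eq:change} up to sign. From now on the charts are taken so small that $(x,y;0,\eta)\in\Sigma_R$ for all $x,\eta\in X$. For a top degree form $s\,dx_1\wedge\dots\wedge dx_n$ with compact support in a chart, put
$$Is(y)=\Big(\frac{k}{4\pi}\Big)^{n/4}\int s(x,y)\,dx .$$

\begin{theorem}\label{thm:thom}
For admissible $R$ we have $H^j(\SC_R)=0$ for $j\neq n$, and there is an isomorphism $H^n(\SC_R)\cong\Gamma(M,\SM)$. If $s\in\SC^n$ is supported in an adapted chart and $\WF(s)\subset Z$, then its class $[s]$ corresponds to the section $Is$, extended by zero.
\end{theorem}

\begin{proof}
Apply \eqref{eq:sections} to the complement of $\Sigma\setminus\Sigma_R$ in $T^*M$. Since $\SA^\bullet$ is a c-soft resolution of $\SK$, we get $H^j(\SC_R)=H^j_c(\Sigma_R,\SK)$. By Lemma \ref{lem:poincare}, $\SK$ is locally constant on the fibres of $\rho$. As $\rho$ is a bundle of balls, $\SK|_{\Sigma_R}=\rho^{-1}(\SK|_Z)$; see \cite[Proposition 2.7.8]{KS}. The Thom isomorphism gives
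$$H^j_c(\Sigma_R,\SK)\cong H^{j-n}(M,\SM).$$
The sheaf $\SM$ is soft, because softness is a local property. So only $j=n$ contributes.

For the last statement let $W=\{x\in X,\ y\in Y,\ \eta\in X\}\subset T^*M$, which contains $\WF(s)$. The set $W\cap\Sigma$ is a bundle of smaller balls over the chart, and the Thom isomorphism is compatible with its inclusion in $\Sigma_R$. On $W$, the inverse of the Thom isomorphism sends $f$ to the class of $f(y)\chi(x)\,dx$, where $\chi\in C_c^\infty(X)$ has integral $1$. Integration in $x$ kills the exact forms in $\Gamma_c(W,\SA^n)$ and sends this class back to $f$. Hence it is the Thom isomorphism. We multiply the isomorphism by $(k/4\pi)^{n/4}$.
\end{proof}

\subsection{The Hermitian form}
Any $c\in\Gamma(M,\SM)$ is a finite sum of sections $f_i$ with compact support in adapted charts. For $c'\in\Gamma(M,\SM)$ we set
$$\langle c,c'\rangle=\sum_i\int f_i\,\overline{f_i'}\,dy,$$
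where $f'_i$ represents $c'$ near the support of $f_i$. This is a sequence of numbers, defined modulo $O(k^{-\infty})$. It does not depend on the choices, as one sees by passing to a common refinement: sequences with disjoint wave front sets have negligible product, and \eqref{eq:change} is unitary. We obtain a Hermitian form on $H^n(\SC_R)$ whose definition does not involve $J$.

\section{Applications I: Independence of polarization to all orders}

Let $\SH$ be the space of sequences $\sigma_k\in\SH_k$ with polynomially bounded norm, modulo those with norm $O(k^{-\infty})$.

\begin{theorem}\label{thm:A}
Let $\SP$ be a real polarization with a metaplectic correction on a closed prequantized symplectic manifold $M^{2n}$. Let $R$ be admissible, for instance $R=\infty$ if $\SP$ is complete. Then,
\begin{enumerate}
\item $H^j(\SC_R)=0$ for $j\neq n$.
\item The inclusions $\SH_k\subset\Omega^n_k$ induce an isomorphism $\SH\to H^n(\SC_R)$.
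\item If $\sigma_k\in\SH_k$ has norm $1$ for large $k$, then $\langle[\sigma],[\sigma]\rangle\to1$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

In the complete case, item (2) says that every top degree sequence of bounded momentum can be written as
$$s_k=\sigma_k+d_\SP\alpha_k+O(k^{-\infty}),$$
where $\alpha$ has bounded momentum and $\sigma_k\in\SH_k$ is unique up to $O(k^{-\infty})$. The space $\SH_k$ depends on $\SP$ only through the square root $\delta^{-1}$ of the canonical bundle. This gives the following.

\begin{corollary}
Two real polarizations whose metaplectic corrections define the same square root of the canonical bundle have isomorphic semiclassical Kostant cohomology. The isomorphism is asymptotically unitary.
\end{corollary}

Item (1) is contained in Theorem \ref{thm:thom}. For the other two we need two local lemmas.

We call a sequence $s_k\in\Omega^n_k$ \emph{slow} if there is $N$ such that $\|s_k\|_m=O(k^N)$ for all $m$. In that case $(k^{-2}\nabla^*\nabla)^ms_k=O(k^{N-m})$ for all $m$. The operator $k^{-2}\nabla^*\nabla$ is elliptic away from $Z$, including at infinity. So a slow sequence has bounded momentum and its wave front set lies in $Z$. By \eqref{eq:H1} the elements of $\SH$ are slow, and the map in (2) is well defined.

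In a chart we write $\nabla_x=\partial_x$ and $\nabla_y=\partial_y-ikx$. The connection of $\delta^{-1}$ only adds bounded terms to these operators.

\begin{lemma}\label{lem:model}
Let $s$ and $s'$ be compactly supported in an adapted chart. Then
\begin{equation}\label{eq:Ibound}
\|Is\|\leq C\|s\|^{1/2}\|s\|_{2n}^{1/2}.
\end{equation}
Let $Q_0$ be a constant symmetric matrix with $\re Q_0>0$, and put $D_0=k^{-1/2}(Q_0\nabla_x+i\nabla_y)$. Then
\begin{multline}\label{eq:Iiso}
\Big|\int Is\,\overline{Is'}\,dy-(\det\re Q_0)^{1/2}\int s\,\overline{s'}\,dx\,dy\Big|\\
\leq C\big(\|D_0s\|+\|D_0s'\|\big)^{1/2}\big(\|s\|_{2n}+\|s'\|_{2n}\big)^{3/2}.
\end{multline}
The constants are independent of $k$ and locally uniform in $Q_0$.
\end{lemma}

\begin{proof}
Let $\hat s(x,\eta)$ be the unitary semiclassical Fourier transform of $s$ in $y$, and put
$$g_\eta(q)=k^{-n/4}\,\hat s(\eta+k^{-1/2}q,\eta).$$
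The map $s\mapsto g$ is an isometry from $L^2(dx\,dy)$ to $L^2(d\eta\,dq)$. It takes $k^{-1/2}\nabla_x$ to $\partial_q$, $k^{-1/2}\nabla_y$ to $-iq$, and $D_0$ to $Q_0\partial_q+q$. The Fourier transform of $Is$ is $(4\pi)^{-n/4}\int g_\eta\,dq$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\Big|\int g_\eta\,dq\Big|^2\leq C\|(1+|q|)^ng_\eta\|^2\leq C\|g_\eta\|\,\|(1+|q|)^{2n}g_\eta\| .
\end{equation}
Integration in $\eta$ gives \eqref{eq:Ibound}.

The components of $Q_0\partial_q+q$ span the annihilation operators of a harmonic oscillator with ground state $g^0=\exp(-Q_0^{-1}q\cdot q/2)$. Write $g_\eta=a(\eta)g^0+g^\perp_\eta$ with $g^\perp_\eta$ orthogonal to $g^0$. The spectral gap gives $\|g^\perp_\eta\|\leq C\|(Q_0\partial_q+q)g_\eta\|$, and clearly $\|(1+|q|)^{2n}g^\perp_\eta\|\leq C\|(1+|q|)^{2n}g_\eta\|$. By \eqref{eq:CS}, all the terms on the left of \eqref{eq:Iiso} which involve $g^\perp$ or $g'^\perp$ are bounded by the right-hand side. The remaining terms cancel, because
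$$(4\pi)^{-n/2}\Big|\int g^0\,dq\Big|^2=\pi^{n/2}|\det Q_0|=(\det\re Q_0)^{1/2}\|g^0\|^2 .$$
Here we have used $\re(Q_0^{-1})=Q_0^{-1}(\re Q_0)\overline{Q}_0^{-1}$.
\end{proof}

The last computation is the classical unitarity of the half-form pairing between linear polarizations.

We say that $c\in\Gamma(M,\SM)$ has \emph{order $a$} if it is a finite sum of sections which are compactly supported in charts and have $L^2$ norm $O(k^{-a})$. Every section has some order $a\in\R$.

\begin{lemma}\label{lem:step}
If $c$ has order $a$, there is $\sigma\in\SH$ with $\|\sigma_k\|=O(k^{-a})$ such that $c-[\sigma]$ has order $a+1/4$.
\end{lemma}

\begin{proof}
We may assume that $c$ is a single sequence $f$ with $\WF(f)\subset X\times Y$ and $\|f\|=O(k^{-a})$. Take $\chi\in C_c^\infty(X\times Y)$ equal to $1$ near $\WF(f)$, and define
$$u(x,y)=\Big(\frac{4\pi}{k}\Big)^{n/4}\Big(\frac{k}{2\pi}\Big)^{n}\chi(x,y)\int e^{ikx\cdot w-kQ(x,y)w\cdot w/2}f(y-w)\,dw .$$
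The map $f\mapsto u$ is an operator of the form
$$Tf(x,y)=k^{3n/4}\int e^{ikx\cdot w}F(x,y,k^{1/2}w)f(y-w)\,dw,$$
where $F$ has compact support in $z=(x,y)$ and is a Schwartz function of the last variable, uniformly in $k$. The kernel of $TT^*$ is $O\big(k^n(1+k^{1/2}|z-z'|)^{-2n-1}\big)$. By Schur's test, these operators are uniformly bounded in $L^2$. They are stable under composition with $k^{-1/2}\nabla_x$ and $k^{-1/2}\nabla_y$. For our Gaussian amplitude, $(Q\nabla_x+i\nabla_y)T$ is also of this form, since the two terms of size $k^{1/2}$ cancel. Therefore
$$\|u\|_m=O(k^{-a})\ \text{ for all }m,\qquad\|\nabla^{0,1}u\|=O(k^{-a}).$$

In particular $u$ is slow, and its class is
$$Iu(y)=\Big(\frac{k}{2\pi}\Big)^{n}\iint e^{ikx\cdot w}\,\chi(x,y)\,e^{-kQ(x,y)w\cdot w/2}f(y-w)\,dw\,dx .$$
If we replace the Gaussian by $1$, we get the pseudodifferential operator with symbol $\chi$ applied to $f$. This equals $f$ up to a negligible sequence. All the $x$-derivatives of $\chi\,(e^{-kQw\cdot w/2}-1)$ are $O(k|w|^2)$. Integrating by parts in $x$, we see that the error made in this replacement has a kernel bounded by $Ck^{n+1}|w|^2(1+k|w|)^{-n-3}$. The integral of this bound is $O(k^{-1})$. So $c-[u]$ has order $a+1$.

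Put $\sigma=\Pi_ku$. By \eqref{eq:H2} we have $\|u-\sigma\|=O(k^{-a-1/2})$, and by \eqref{eq:H1} we have $\|u-\sigma\|_{2n}=O(k^{-a})$. We split $u-\sigma$ by a partition of unity and apply \eqref{eq:Ibound} to each piece. This shows that $[u]-[\sigma]$ has order $a+1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We start with (3). Fix a finite adapted atlas. For small $\epsilon>0$, take a partition of unity $(\chi_i)$ whose supports have diameter at most $\epsilon$, each of them meeting at most $C$ others. Here and below $C$ does not depend on $\epsilon$. Let $\|\sigma_k\|=1$ and put $s_i=\chi_i\sigma$. By \eqref{eq:H1},
$$\sum_i\|s_i\|_{2n}^2\leq C+C_\epsilon k^{-1}.$$
We compare the sums $\langle[\sigma],[\sigma]\rangle=\sum\langle[s_i],[s_j]\rangle$ and $1=\sum(s_i,s_j)_{L^2}$. The support of $[s_i]$ is contained in that of $\chi_i$, so pairs with disjoint supports contribute to neither sum.

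Any other pair is supported in a common chart. Let $Q_0$ be the value of $Q$ at a point of the two supports. By \eqref{eq:H1},
$$\|D_0s_i\|\leq C\epsilon\|s_i\|_1+C_\epsilon k^{-1/2},$$
and the same holds for $s_j$. We apply \eqref{eq:Iiso} and \eqref{eq:norm}, and sum over the pairs. This gives
$$\big|\langle[\sigma],[\sigma]\rangle-1\big|\leq C\epsilon^{1/2}+C_\epsilon k^{-1/4}.$$
As $\epsilon$ is arbitrary, (3) follows.

Any element of $\SH$ has the form $\lambda_k\sigma_k$ with $\|\sigma_k\|=1$. If its class vanishes, then $|\lambda_k|^2\langle[\sigma],[\sigma]\rangle=O(k^{-\infty})$, and by (3) we get $\lambda_k=O(k^{-\infty})$. So the map in (2) is injective.

Now let $c$ have order $a$. Iterating Lemma \ref{lem:step}, we obtain $\sigma^{(l)}\in\SH$ of norm $O(k^{-a-l/4})$ such that $c-\sum_{l<m}[\sigma^{(l)}]$ has order $a+m/4$. Let $\sigma\in\SH$ be an asymptotic sum of the $\sigma^{(l)}$. By \eqref{eq:H1} and \eqref{eq:Ibound}, the section $c'=c-[\sigma]$ has every order. Hence its product with any fixed section is negligible. We take this section to be $A^*Ac'$, where $A$ is a pseudodifferential cut-off in a chart, and find that $Ac'$ is negligible. Thus $c'=0$, and the map is surjective.
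\end{proof}

\section{Applications II: Polarizations of the torus with no quantum states}

Let $\T^{2n}=\R^{2n}/\Z^{2n}$, with coordinates $(b,\theta)$ and $\omega=2\pi\sum db_j\wedge d\theta_j$. Sections of $L^k$ are functions on $\R^{2n}$ which are periodic in $\theta$ and satisfy $s(b+m,\theta)=e^{2\pi ik\,m\cdot\theta}s(b,\theta)$ for $m\in\Z^n$. The connection is $d-2\pi ik\,b\cdot d\theta$, and the Riemann-Roch number is $k^n$.

We use the standard complex structure and the trivial square root of its canonical bundle. By \eqref{eq:restr}, this gives a metaplectic correction to every real polarization. It also identifies the spaces $\Omega^j_k$ of all the polarizations with fixed Fr\'echet spaces. The coefficients of $d_\SP$ then depend continuously on $\SP$ in the $C^\infty$ topology.

Let $\SP_0=\ker db$ be the standard fibration, $\SO$ its orbit under the group of symplectomorphisms, and $\SX$ the $C^\infty$ closure of $\SO$. This is a Baire space of real polarizations, invariant under symplectomorphisms. It contains all the linear polarizations, because the rational ones are dense among them and form a single orbit of $\mathrm{Sp}(2n,\Z)$.

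\begin{theorem}\label{thm:B}
Let $n\geq2$. There is a residual subset of $\SX$ whose elements are complete, have all their leaves dense, and satisfy for every $k\geq1$:
\begin{enumerate}
\item $\overline H^j(\T^{2n},\SJ_k)=0$ for all $j$. In particular, every flat distributional section of $L^k\otimes\delta$ vanishes.
\item $H^n(\T^{2n},\SJ_k)$ is infinite dimensional.
\end{enumerate}
\end{theorem}

\subsection{Polarizations defined by a convex function}
Fix $k$. Expand a section as $\sum_p s_p(b)e^{2\pi ik\,p\cdot\theta}$, with $p\in\frac1k\Z^n$. It is determined by the \emph{modes} $s_p$ with $p$ in the finite set
$$P=\{0,1/k,\dots,(k-1)/k\}^n.$$
This identifies $\Gamma(L^k)$ with the sum $\bigoplus_{p\in P}\SpS(\R^n)$ of Schwartz spaces. On the mode $p$, the operator $\nabla_{\partial_\theta}$ is the multiplication by $-2\pi ik(b-p)$.

Hence $d_{\SP_0}$ is the exterior product with $-2\pi ik(b-p)\cdot d\theta$. After a Fourier transform this is the de Rham complex with Schwartz coefficients. The Poincar\'e lemma with compact supports \cite[\S4]{BT} applies to it with the same formulae, and gives two facts:
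\begin{itemize}
\item[(a)] A top degree form $s$ is $d_{\SP_0}$-exact if and only if $s_p(p)=0$ for all $p\in P$.
\item[(b)] There are continuous linear maps $K:\Omega^j_k\to\Omega^{j-1}_k$ with $d_{\SP_0}K+Kd_{\SP_0}=1$ in degrees $j<n$.
\end{itemize}

Let $\psi$ be a smooth function on $\R^n$ whose Hessian $\psi''$ is periodic and positive definite. The graphs $\theta=\nabla\psi(b)+\mathrm{const}$ are the leaves of a polarization $\SP_\psi$. If $A$ is the average of $\psi''$, then $\SP_\psi$ is the image of a linear polarization under the symplectomorphism $(b,\theta)\mapsto(b,\theta+\nabla\psi(b)-Ab)$. So $\SP_\psi\in\SX$. It is spanned by the components of
$$e=\partial_\theta+S\,\partial_b,\qquad S=(\psi'')^{-1},$$
and it is close to $\SP_0$ when $S$ is small. In this subsection and the next one, we write top degree forms in the frame $d\theta_1\wedge\dots\wedge d\theta_n\otimes(e_1\wedge\dots\wedge e_n)^{1/2}$. It differs from the frame fixed above by a factor which tends in $C^\infty$ to a non-zero constant as $S\to0$.

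\begin{lemma}\label{lem:periods}
A top degree form $s$ is $d_{\SP_\psi}$-exact if and only if the numbers
$$\ell_p(s)=\int_{\R^n}s_p\,(\det\psi'')^{1/2}\,e^{-2\pi ik\Phi_p}\,db,\qquad\Phi_p(b)=(b-p)\cdot\nabla\psi(b)-\psi(b),$$
vanish for all $p\in P$.
\end{lemma}

\begin{proof}
The components of $E=\psi''e=\partial_b+\psi''\partial_\theta$ are, up to a constant, the Hamiltonian vector fields of the first integrals $\theta-\nabla\psi$. So they form a parallel frame, dual to $db$. In the frame $db_1\wedge\dots\wedge db_n\otimes(E_1\wedge\dots\wedge E_n)^{1/2}$, our form has the coefficient $s\,(\det\psi'')^{1/2}$. Since $\nabla\Phi_p=\psi''(b)(b-p)$, on the mode $p$ we have
$$\nabla_E=e^{2\pi ik\Phi_p}\circ\partial_b\circ e^{-2\pi ik\Phi_p}.$$
Multiplication by $e^{\pm2\pi ik\Phi_p}$ preserves $\SpS(\R^n)$. A Schwartz function is the divergence of a Schwartz vector field if and only if its integral vanishes, and the lemma follows.
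\end{proof}

\subsection{Focusing the Bohr-Sommerfeld states}
Suppose that we add to $\psi$ a large multiple of the cone $|b-p|$. The amplitude in $\ell_p$ becomes large, but the phase $\Phi_p$ does not change, since the cone is homogeneous of degree one. This allows us to move the weight of $\ell_p$ away from the Bohr-Sommerfeld point $p$. We first build a convex function which contains a piece of each of these cones.

\begin{lemma}\label{lem:cones}
Let $n=2$. There are closed intervals $I_0$ and $I_p$, $p\in P$, with non-empty interior and contained in $(\frac1{3k},\frac2{3k})$, and a smooth convex function $h$ on $\R^2$ with periodic Hessian, such that
\begin{enumerate}
\item the diagonal entries $h_{11}$ and $h_{22}$ of $h''$ are positive everywhere,
\item on $I_p\times I_0$, the function $h$ is the sum of an affine function and a positive multiple of $|b-p|$.
\end{enumerate}
\end{lemma}

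\begin{proof}
Choose distinct points $c_p\in(\frac1{3k},\frac2{3k})^2$ with the same second coordinate. Both coordinates of $c_p-p$ are non-zero, so the Hessian of $|b-p|$ has positive diagonal entries near $c_p$. Let $g=|b|^2/2$. Let $h_p$ be the sum of $\kappa|b-p|$ and an affine function, with the same $1$-jet as $g$ at $c_p$. For small $\kappa>0$ we have $g-h_p\geq|b-c_p|^2/4$ near $c_p$.

For small $a>0$, the function $h_p+a^2$ exceeds $g$ by $a^2$ at $c_p$, and it is below $g-a^2$ on the circle $|b-c_p|=3a$. Inside this circle we replace $g$ by a regularized maximum of $g$ and $h_p+a^2$, which equals the maximum wherever they differ by at least $a^2/2$. Its Hessian is bounded below by a convex combination of $g''$ and $h_p''$. We do this for every $p$, with disjoint discs, and extend the correction of $g$ periodically. The resulting function $h$ equals $h_p+a^2$ near $c_p$.
\end{proof}

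\begin{proposition}\label{prop:focus}
Let $n\geq2$ and $s\in\Omega^n_k$. There are polarizations $\SP_i\to\SP_0$ in $\SX$ and forms $s_i\to s$ in $C^\infty$ such that $s_i$ is $d_{\SP_i}$-exact.
\end{proposition}

\begin{proof}
Assume first that $n=2$. Let $w_p$ be a top degree form whose only non-zero mode is the mode $p$. We take this mode equal to $1$ at $p$ and supported in $|b-p|<\frac1{4k}$. By (a) we can write $s=d_{\SP_0}\alpha+\sum\lambda_pw_p$.

For any $r\geq1$, we will find a function $\psi$ and forms $t_p$ such that $w_p-t_p$ is $d_{\SP_\psi}$-exact, while $S$ and the $t_p$ are arbitrarily small in $C^r$. This suffices, because $d_{\SP_\psi}\alpha+\sum\lambda_p(w_p-t_p)$ is then exact and close to $s$.

Take $h$ as in Lemma \ref{lem:cones}. Choose smooth periodic functions $\gamma_1(b_1)$ and $\gamma_2(b_2)$ with values in $[0,1]$, supported in $\bigcup_p I_p+\Z$ and in $I_0+\Z$ respectively. We require that $\gamma_1=\gamma_2=1$ on an open square $D_p\subset I_p\times I_0$, for each $p$. Put $\beta_j=\gamma_j^r$. By item (2) of the lemma,
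\begin{equation}\label{eq:degenerate}
\beta_1\beta_2\det h''=0\ \text{ everywhere},\qquad h''(b)(b-p)=0\ \text{ on }D_p .
\end{equation}
For positive parameters $\epsilon$, $\Lambda\geq1/\epsilon$ and $\tau$, define
$$\psi=\Lambda h+g_1(b_1)+g_2(b_2),\qquad g_j''=\frac1{V_j},\qquad V_j=\epsilon\beta_j+\tau .$$
We will choose first $\epsilon$ small, then $\Lambda$ large, and finally $\tau$ small.

\emph{The polarization is close to $\SP_0$.} Inverting $\psi''$ we get
$$S=\frac{\operatorname{diag}(V_1,V_2)+\Lambda V_1V_2\operatorname{adj}h''}{1+\Lambda(h_{11}V_1+h_{22}V_2)+\Lambda^2V_1V_2\det h''}.$$
Put $\mu=1/(\epsilon\Lambda)\leq1$. By \eqref{eq:degenerate}, as $\tau\to0$ this matrix converges in $C^\infty$ to
$$S_0=\epsilon\,\frac{\mu\operatorname{diag}(\beta_1,\beta_2)+\beta_1\beta_2\operatorname{adj}h''}{\mu+h_{11}\beta_1+h_{22}\beta_2}.$$
Let $\nu=\mu+\beta_1+\beta_2\leq3$. For $l\leq r$, the derivatives of order $l$ of $\beta_j$ are $O(\beta_j^{1-l/r})$. So those of the numerator are $O(\nu^{2-l/r})$ and those of the denominator are $O(\nu^{1-l/r})$. By item (1) of the lemma, the denominator is at least a constant times $\nu$. Therefore the derivatives of order $l$ of $S_0$ are $O(\epsilon\nu^{1-l/r})$, and
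\begin{equation}\label{eq:small}
\|S_0\|_{C^r}\leq C\epsilon,\qquad\text{with $C$ independent of $\epsilon$ and $\Lambda$.}
\end{equation}

\emph{The weight at $p$ stays bounded.} On the support of $w_p$ we have $V_1=V_2=\tau$. There, up to an additive constant in the phase,
$$\Phi_p=\frac{|b-p|^2}{2\tau}+\Lambda\big((b-p)\cdot\nabla h-h\big),\qquad(\det\psi'')^{1/2}=\frac1\tau\det(1+\tau\Lambda h'')^{1/2}.$$
The stationary phase formula gives, for every fixed $\Lambda$,
\begin{equation}\label{eq:bounded}
\lim_{\tau\to0}|\ell_p(w_p)|=1/k .
\end{equation}

\emph{The weight on $D_p$ is large.} By \eqref{eq:degenerate}, on $D_p$ we have $\nabla\Phi_p=(b-p)/(\epsilon+\tau)$, which does not depend on $\Lambda$. We also have $\det\psi''\geq\Lambda h_{11}/(\epsilon+\tau)$ there. Take a non-zero function $\chi_p\geq0$ in $C_c^\infty(D_p)$. Let $u_p$ be the form whose only non-zero mode is the mode $p$, equal to $\chi_p\,e^{\pi ik|b-p|^2/\epsilon}$. This form depends on neither $\Lambda$ nor $\tau$, and
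\begin{equation}\label{eq:large}
\liminf_{\tau\to0}|\ell_p(u_p)|\geq\Big(\frac\Lambda\epsilon\Big)^{1/2}\int\chi_p\,h_{11}^{1/2}\,db .
\end{equation}

Now put $t_p=\big(\ell_p(w_p)/\ell_p(u_p)\big)u_p$. By Lemma \ref{lem:periods}, $w_p-t_p$ is exact. We choose $\epsilon$ so that the bound \eqref{eq:small} is small. By \eqref{eq:bounded} and \eqref{eq:large}, $\limsup_{\tau\to0}\|t_p\|_{C^r}\leq C_\epsilon\Lambda^{-1/2}$, and we choose $\Lambda$ so that this is small too. Any sufficiently small $\tau$ completes the construction.

For $n>2$ write $b=(b_1,b_2,b')$ and $p=(p_1,p_2,p')$. We add $|b'|^2/2\tau$ to $\psi$, which adds the block $\tau\,\mathrm{Id}$ to $S$. We multiply the modes of $w_{(p_1,p_2)}$ and $t_{(p_1,p_2)}$ by a fixed cut-off function of $b'$ equal to $1$ at $p'$. The integrals $\ell_p$ split as products, so $w_p-t_p$ is still exact.
\end{proof}

\subsection{The generic limit}

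\begin{proof}[Proof of Theorem \ref{thm:B}]
A countable intersection of residual sets is residual, so we may fix $k$ and treat each property separately.

Let $\SP_1=\phi(\SP_0)\in\SO$. For $\SP$ near $\SP_0$, the pull-back by $\phi$ of the bundle $L^k\otimes\delta$ of $\phi(\SP)$ differs from that of $\SP$ by a fixed flat Hermitian line bundle. Translations preserve $\SP_0$, and pulling back $L^k$ by them produces all its flat twists. After composing $\phi$ with a translation we may thus assume that this flat bundle is trivial. Then $\phi$ conjugates the Kostant complexes of $\SP$ and $\phi(\SP)$, by bundle maps which depend continuously on $\SP$. Hence (a), (b) and Proposition \ref{prop:focus} transfer to every $\SP_1\in\SO$.

\emph{Top degree.} For $s\in\Omega^n_k$ and $r\geq1$, consider the set of $\SP\in\SX$ such that $\|s-d_\SP\alpha\|_{C^r}<1/r$ for some $\alpha$. It is open. By Proposition \ref{prop:focus} its closure contains $\SO$, so it is dense. We intersect these sets over all $r$ and over a countable dense set of forms $s$. On the resulting residual set the exact forms are dense, that is, $\overline H^n=0$. The elements of $\SX$ are orientable, so there are no non-zero flat distributions.

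\emph{Lower degrees.} For each $r$ there is $r'$ such that the operator $K$ in (b) is bounded from the $C^{r'}$ norm to the $C^{r+1}$ norm. The same $r'$ works for its conjugate $K_1$ at any $\SP_1\in\SO$. If $\alpha$ has degree $j<n$ and $d_\SP\alpha=0$, then
$$\alpha-d_\SP K_1\alpha=(d_{\SP_1}-d_\SP)K_1\alpha+K_1(d_{\SP_1}-d_\SP)\alpha .$$
Given $m\geq1$, the $C^r$ norm of the right-hand side is at most $\|\alpha\|_{C^{r'+1}}/m$ for all $\SP$ in an open neighbourhood of $\SP_1$. The union of these neighbourhoods over $\SP_1\in\SO$ is open and dense. On the intersection of these unions over $r$ and $m$, every closed form of degree $j<n$ is a limit of exact ones.

\emph{The unreduced group.} Let $(\SP_i)$ be a dense sequence in $\SO$. By (a), for each $i$ there is a non-zero functional $\lambda_i$ on $\Omega^n_k$, given by a measure, which kills $d_{\SP_i}\alpha$ for all $\alpha$ of class $C^1$. By Baire's theorem there is a form $s$ with $\lambda_i(s)\neq0$ for all $i$. Consider the set of $\SP$ such that $s=d_\SP\alpha$ with $\|\alpha\|_{C^2}\leq m$. By the Arzel\`a-Ascoli theorem its closure contains no $\SP_i$, so it is nowhere dense. Hence $H^n\neq0$ on a residual set. A continuous linear map of Fr\'echet spaces with finite dimensional cokernel has closed image. So $H^n\neq0$ and $\overline H^n=0$ together imply that $H^n$ is infinite dimensional.

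\emph{Completeness and density of the leaves.} For each $m$, the condition that all geodesics with initial speed at most $m$ exist on $[0,1]$ is open, by compactness. It holds on $\SO$. For each open ball in $\T^{2n}$, the condition that every leaf meets the ball is open as well. It holds for the images under symplectomorphisms of the linear polarizations with dense leaves, and these images are dense in $\SX$. We intersect over all $m$ and over a countable basis of balls.
\end{proof}

\begin{remark}
Theorem \ref{thm:A} applies to these polarizations with $R=\infty$. Their semiclassical cohomology is therefore the usual space of theta functions, of dimension $k^n$ at level $k$. In particular, Theorem \ref{thm:A} cannot be improved to an isomorphism with Kostant's groups, reduced or not, even for large $k$.
\end{remark}

\section{Applications III: A solvmanifold without metaplectic correction}

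Kostant's groups are often defined with $L^k$ in place of $L^k\otimes\delta$. For this variant there is an explicit counterexample in which the groups themselves vanish.

Let $A\in\mathrm{SL}(2,\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$, with eigenvectors $e_+$ and $e_-$. Let $(\T^2,\omega_0,L_0)$ be the prequantized torus of the previous section. After composing $A$ with a translation, we get an affine map $\phi$ of $\T^2$ which lifts to $L_0$ preserving the metric and the connection. Let $M$ be the quotient of $\T^2\times\R\times\R/\Z$ by $(z,t,u)\mapsto(\phi(z),t+1,u)$, with the form $\omega_0+2\pi\,dt\wedge du$. It is prequantized by the product $L$ of the bundle induced by $L_0$ and the degree one bundle of the $(t,u)$-torus. Its Riemann-Roch number is $k^2$. The polarization $\SP=\langle e_+,\partial_t\rangle$ is linear on the universal cover, and hence complete.

\begin{proposition}
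For every $k\geq1$, all the cohomology groups of the sheaf of sections of $L^k$ which are flat along $\SP$ vanish.
\end{proposition}

\begin{proof}
We first take cohomology in the direction $e_+$, using the description of the prequantum cat map given by Faure \cite{Fa}. By the Stone-von Neumann theorem, $\Gamma(\T^2,L_0^k)\cong\SpS(\R)\otimes\C^k$, in such a way that $\nabla_{e_+}$ is the multiplication by $iq$ and $\nabla_{e_-}$ is a multiple of $\partial_q$. Thus $\nabla_{e_+}$ is injective, and evaluation at $q=0$ identifies its cokernel with $\C^k$. Division by $q$ is continuous on its image, so the same holds with smooth parameters.

The lift of $\phi$ is unitary and rescales $\nabla_{e_\pm}$ by $\lambda^{\pm1}$. It is therefore the tensor product of a unitary dilation of $L^2(\R)$ and a unitary matrix. So it acts on the cokernel by $\lambda^{\pm1/2}$ times a unitary matrix. It multiplies the $1$-form dual to $e_+$ by $\lambda^{\pm1}$.

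The leafwise complex is thus quasi-isomorphic to the operator $\nabla_{\partial_t}$ on a vector bundle of rank $k$ over the $(t,u)$-torus. The eigenvalues of the holonomy along each $t$-circle have modulus an odd power of $\lambda^{1/2}$. None of them equals $1$, so $\nabla_{\partial_t}$ is bijective on smooth sections.
\end{proof}

\end{document}
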